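\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Renormalons of systems of Dyson-Schwinger equations\\ and the failure of resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Once Feynman rules are applied, a system of Dyson-Schwinger equations (SDSE) defines a formal beta function. We study its Borel transform for any number of coupling constants. For any finite single-scale system whose Mellin transforms have real singularities, the Borel transform is holomorphic as far as the one-loop renormalisation group flow can be followed in complex time. Conversely, if the first renormalon is present on an attractive fixed line of this flow, then for almost all couplings every complex Landau pole attached to this line is a singularity.

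It follows that solutions of Dyson-Schwinger equations are not resurgent in general:
\begin{enumerate}
\item For an open set of one-loop beta functions with two couplings, the renormalons accumulate at a finite point of the principal sheet.
\item For the one-loop vertex system of the $O(2)\times O(4)$ quartic scalar model, they accumulate along a spiral.
\item With three couplings, the beta function can be Borel summable in no direction.\\
\end{enumerate}

MATHEMATICS SUBJECT CLASSIFICATION. Primary 81T15. Secondary 34M30, 40G10, 81T17.

\tableofcontents

\section*{Introduction}

Foissy \cite{Foissy1} classified the combinatorial systems
$$X_i=B_i^+(F_i(X_1,\ldots,X_N)),\qquad 1\leq i\leq N,$$
whose solution generates a Hopf subalgebra of the Connes-Kreimer algebra. He later treated systems with several coupling constants \cite{Foissy2}. In Quantum Field Theory, Feynman rules replace each $B_i^+$ by an operator on polynomials, built from the Mellin transform of a primitive graph \cite{Yeats,OHY}. The solution becomes a power series, usually divergent. The purpose of the equations is to give this series a non-perturbative meaning. For this, one has to know the singularities of its Borel transform, called renormalons \cite{tHooft}.

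The series of Quantum Field Theory are commonly expected to be resurgent in the sense of \'Ecalle \cite{Stingl}: only finitely many Borel singularities should be met along paths of bounded length. For Dyson-Schwinger equations, the evidence comes from models with one coupling. The two equations of Broadhurst and Kreimer \cite{BK} reduce to differential equations, whose resurgent structure is described in \cite{BD,BB}; reciprocals of polynomials are treated as Mellin transforms in \cite{BDY}. The Borel plane of the Wess-Zumino model is analysed in \cite{BC}, and its resummation is studied in \cite{Clavier}, where the resurgence of the anomalous dimension is taken as an input. For several couplings, Maiezza and Vasquez \cite{MV} proposed to locate the renormalons by inserting the one-loop running couplings into a single graph.\\

We establish this link with the one-loop flow for the exact solutions of the nonlinear systems, and we deduce that resurgence fails. Let $\beta(g,x)=xQ(g)+\cdots$ be the beta function of a system, where $g\in\C^N$ is the vector of couplings and $x$ counts the loops. Let $\hb(g,\zeta)$ be its Borel transform, and let $u$ be the solution of
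$$u'=Q(u),\qquad u(0)=g.$$
Up to a normalisation of the Mellin transforms, our results are the following:
\begin{itemize}
\item If $u$ is holomorphic along $[-\zeta,\zeta]$, then $\hb$ is holomorphic along $[0,\zeta]$ (theorem \ref{main1}). The numbers of equations, of primitive graphs and of insertion places are arbitrary, and no invariant charge is needed.
\item The complex times at which $u$ blows up along an attractive line are singularities of $\hb$ for almost all $g$, as soon as this is true on the line itself (theorem \ref{main2}).
\item Resurgence fails for open sets of fields $Q$ with two couplings (theorem \ref{main3}). With three couplings, Borel summability can fail in every direction (theorem \ref{main4}).
\end{itemize}

Here are two examples. Both use the Mellin transform $\frac{1}{\rho(1-\rho)}$ of the one-loop bubble, which is also that of the resurgent Yukawa model of \cite{BK,BD}. The first one is:
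$$\left\{\begin{array}{rcl}
X_1&=&B_1^+\left((1+X_2)^2\right),\\
X_2&=&B_2^+\left((1+X_1)^2+(1+X_2)^2\right).
\end{array}\right.$$
Its beta function $(1,2)x+(4,6)x^2+(32,50)x^3+\cdots$ has positive integer coefficients, and its Borel transform has infinitely many singularities in a bounded part of the principal sheet. The second one is the single-scale one-loop vertex system of a real $2\times4$ matrix field $\phi$, with interaction $\mathrm{tr}\left((\phi\phi^T)^2\right)$. Its beta function is not resurgent either. All our statements concern single-scale systems with finitely many primitive graphs, not the complete perturbation series of a field theory.\\

The proofs have four ingredients.

First, we expand the solution around the leading logarithms. Using the Fantappi\`e transform, we write every Mellin transform as a superposition of simple fractions. These act in the Borel plane by integration along characteristics, as in exact WKB analysis \cite{DLS}.

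Second, we regard $\hb$ as a function of several variables. The maximum principle then carries one singularity, found by positivity, to all the Landau poles of the same type, and no Stokes constant has to be computed. Potential theory is used in a similar way in \cite{PM} to prove generic divergence.

Third, for the bubble kernel and two couplings, we show that a small cluster of singularities is transported along the flow by a linear equation. This removes the exceptional couplings and gives access to the other sheets.

Finally, we describe the Landau poles by plane geometry. The relation between homogeneous vector fields, affine structures and billiards is known \cite{AT,Leyvraz}. So are Halphen's systems \cite{Guillot}, and spirals of movable singularities of differential equations \cite{CTW}.\\

Section 1 collects the analytic tools. Section 2 defines the systems and states the four main theorems. The first two are proved in sections 3 and 4. Section 5 contains the transport of singularities. Systems with two and three couplings are treated in sections 6 and 7.\\

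{\bf Notations.} We write $\tau\cdot\rho=\tau_1\rho_1+\cdots+\tau_k\rho_k$. The letter $D$ in front of a function denotes its differential with respect to $g$. The open upper half-plane is $\mathbb{H}$. All paths are Lipschitz.

\section{Preliminaries}

\subsection{Borel transforms and resurgence}

The Borel transform of $f=\sum_{n\geq0}f_nx^n\in\C^N[[x]]$ is
$$\widehat{f}(\zeta)=\sum_{n\geq1}f_n\frac{\zeta^{n-1}}{(n-1)!}.$$
For series without constant term, it turns products into convolutions $\int_0^\zeta\widehat{f}(\sigma)\widehat{h}(\zeta-\sigma)d\sigma$.

\begin{defi}\label{defres}\textnormal{Assume that $\widehat{f}$ converges.
\begin{enumerate}
\item Let $\Gamma$ be a path from $0$ to $\omega$. The point $\omega$ is {\it singular along $\Gamma$} if $\widehat{f}$ can be continued along every proper initial part of $\Gamma$, but not along $\Gamma$. If $\Gamma=[0,\omega]$, we call $\omega$ a {\it principal singularity}.
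\item (\cite[Definitions 1.1 and 1.2]{KS}.) The series $f$ is {\it resurgent} if, for all $R>0$, there is a finite set $F_R$ such that $\widehat{f}$ can be continued along every path of length $<R$ which starts at $0$ and then avoids $F_R$.
\end{enumerate}}\end{defi}

\begin{lemma}\label{nonres}
If infinitely many distinct points are singular along paths of bounded length, then $f$ is not resurgent.
\end{lemma}

\begin{proof}
Let $R-1$ bound the lengths, and suppose that $F_R$ exists. One of these points is not in $F_R$. Its path can be moved slightly, away from its end, so as to avoid $F_R$. This does not change the analytic continuation, and the length remains $<R$. This contradicts the definition of $F_R$.
\end{proof}

{\bf Remark.} A weaker notion of resurgence is also considered in \cite{KS}, in which $F_R$ may depend on a bound for the total turning of the path. If the points of lemma \ref{nonres} are principal singularities, the paths can be kept almost straight, so this weaker notion fails too.

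\subsection{Two tools from several complex variables}

For a compact interval $I\subset\R$ containing $0$, we put:
$$I_k^*=\{\rho\in\C^k\mid \tau\cdot\rho\neq1\mbox{ for all }\tau\in I^k\}.$$

\begin{lemma}\label{fant}
Let $A$ be holomorphic on $I_k^*$, and let $K$ be a compact neighbourhood of $I$ in $\C$. There is a complex measure $\mu$ on $K^k$ such that, for $\rho$ near $0$:
$$A(\rho)=A(0)+\sum_{j=1}^k\int\frac{\tau_j\rho_j}{1-\tau\cdot\rho}\,d\mu(\tau).$$
\end{lemma}

\begin{proof}
The set $I^k$ is compact and convex. By the duality theorem of Martineau and Aizenberg \cite[Chapter 3]{APS}, every holomorphic function on $I_k^*$ has the form $\rho\mapsto\mu_0\left((1-\tau\cdot\rho)^{-1}\right)$, where $\mu_0$ is a continuous linear form on the germs of holomorphic functions along $I^k$. By the Hahn-Banach and Riesz theorems, $\mu_0$ is given on the functions holomorphic near $K^k$ by a measure $\mu$ on $K^k$. It remains to subtract the value at $\rho=0$.
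\end{proof}

We use three standard facts on pluripolar sets \cite{BT,Klimek}. A countable union of locally pluripolar subsets of $\C^N$ is pluripolar. A pluripolar set has empty interior, and meets $\R^N$ in a set of measure zero. The upper limit $h$ of a sequence of plurisubharmonic functions, locally uniformly bounded above, is equal outside a locally pluripolar set to its upper regularisation $h^*$, which is plurisubharmonic or identically $-\infty$.

\begin{lemma}\label{hartogs}
Let $B$ be a connected complex manifold, $\Delta$ an open disc and $\omega\in\partial\Delta$. Let $f$ be holomorphic near $B\times(\overline{\Delta}\setminus\{\omega\})$, with values in $\C^N$. The set of $b\in B$ such that $f(b,\cdot)$ extends from $\Delta$ to a neighbourhood of $\omega$ is either $B$ or locally pluripolar.
\end{lemma}

\begin{proof}
We can assume that $\Delta$ is the unit disc. Write $f(b,z)=\sum c_n(b)z^n$, and put $h=\limsup\frac1n\ln|c_n|$. By the Cauchy estimates, the sequence is locally uniformly bounded above, and $h\leq0$. The function $f(b,\cdot)$ extends to $\omega$ if and only if $h(b)<0$. If $h$ vanishes at one point, then $h^*\equiv0$ by the maximum principle. So $h=0$ outside a locally pluripolar set.
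\end{proof}

\section{Analytic SDSE and their Landau poles}

\subsection{Definition of the systems}

A {\it kernel} with $k$ insertion places is a series $A\in\C[[\rho_1,\ldots,\rho_k]]$. The associated Mellin transform is $A(\rho)/(\rho_1+\cdots+\rho_k)$. As in \cite{Yeats,OHY}, the kernel acts on polynomials by:
$$\Lambda_A(P_1,\ldots,P_k)(L)=\int_0^LA(\partial_{L_1},\ldots,\partial_{L_k})\,P_1(L_1)\cdots P_k(L_k)\Big|_{L_1=\cdots=L_k=s}\,ds.$$

\begin{defi}\textnormal{Let $U\subseteq\C^N$ be open, and let $I=[\tau_0,1]$, with $-1\leq\tau_0\leq0$. An {\it analytic SDSE of type $I$} is a system
$$(S):\qquad G=g+\sum_{i\in\mathcal{P}}x^{w_i}\Lambda_{A_i}\big(f_{i,1}(G),\ldots,f_{i,k_i}(G)\big)\,e_i,\qquad g\in U,$$
where $\mathcal{P}$ is finite, $w_i$ and $k_i$ are positive integers, $e_i\in\C^N$, the $f_{i,j}$ are holomorphic functions on $U$, and $A_i$ is holomorphic on $I_{k_i}^*$.}
\end{defi}

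By induction on the order in $x$, the system has a unique solution $G\in g+x\C^N[L][[x]]$, and the coefficient of $x^n$ has degree $\leq n$ in $L$. The {\it beta function} and the {\it one-loop field} of $(S)$ are:
$$\beta(g,x)=\frac{\partial G}{\partial L}\Big|_{L=0}=\sum_{n\geq1}\beta_n(g)x^n,\qquad Q=\beta_1=\sum_{w_i=1}A_i(0)f_{i,1}\cdots f_{i,k_i}\,e_i.$$
For a propagator equation, $\beta$ is the anomalous dimension. We denote by $u(g,t)$ the solution of $\partial_tu=Q(u)$, $u(g,0)=g$.\\

{\bf Remarks.}
\begin{enumerate}
\item Take a system of \cite{Foissy1} with convergent series $F_i$, and apply the Feynman rules which replace $B_i^+$ by $x\Lambda_{A_i}$. One obtains the case $w_i=k_i=1$, $f_{i,1}=F_i$, $g=0$.
\item A meromorphic kernel with poles on hyperplanes $\sum_{j\in J}\rho_j=\omega$, where $\omega$ is real and $|\omega|\geq1$, is of type $[-1,1]$. After a rescaling of $L$, the Mellin transforms of primitive propagator graphs without infrared divergence give kernels of this form \cite{Speer}.
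\end{enumerate}

\begin{defi}\textnormal{
\begin{enumerate}
\item The system $(S)$ is {\it homogeneous} if $U=\C^N$ and, for all $i$, the $f_{i,j}$ are homogeneous polynomials whose degrees have sum $w_i+1$. Then $Q$ is quadratic.
\item Let $Q$ be a homogeneous quadratic field, and $A$ a kernel with one place such that $A(0)=1$. We denote by $(S_{Q,A})$ the homogeneous system $G=g+x\Lambda_A(Q(G))$.
\item The {\it bubble system} $(S_Q)$ is $(S_{Q,A})$ with $A(\rho)=\frac{1}{1-\rho}$. It is of type $[0,1]$.
\end{enumerate}}\end{defi}

In a homogeneous system, the coordinates of $g$ are the $N$ coupling constants. The polynomial $\beta_n$ is homogeneous of degree $n+1$, so:
\begin{equation}\label{homog}
\hb(\lambda g,\zeta)=\lambda^2\,\hb(g,\lambda\zeta),\qquad u(\lambda g,t)=\lambda\,u(g,\lambda t).
\end{equation}

\subsection{Fixed points and Landau poles}

\begin{defi}\textnormal{Let $(S)$ be homogeneous of type $[\tau_0,1]$.
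\begin{enumerate}
\item A {\it fixed point} is a vector $p\neq0$ such that $Q(p)=p$. Then $u(p,t)=\frac{p}{1-t}$, and $p$ is an eigenvector of $DQ(p)$ with eigenvalue $2$.
\item It is {\it attractive} if the $N-1$ other eigenvalues of $DQ(p)$ have real part $<1$.
\item It is {\it effective} if $1$ is a principal singularity of $\hb(p,\cdot)$.
\item A number $T\in\C^*$ is a {\it Landau pole of type $p$} for $g$ if $u(g,\cdot)$ can be continued along the segment $[\tau_0T,T)$, and $(T-t)u(g,t)\to p$ when $t\to T$ on this segment.
\end{enumerate}}\end{defi}

\subsection{Main theorems}

\begin{theo}\label{main1}
Let $(S)$ be an analytic SDSE of type $I$. Let $\Omega$ be the open set of pairs $(g,\zeta)$ such that $u(g,\cdot)$ can be continued along the segment $I\zeta$, with values in $U$. Then $\hb$ converges near $\zeta=0$ and extends holomorphically to $\Omega$. The same holds for the Borel transform of $G(L)$, for all $L\in\C$.
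\end{theo}

\begin{theo}\label{main2}
\begin{enumerate}
\item Let $(S)$ be homogeneous, and let $p$ be an attractive, effective fixed point. There is a pluripolar complex cone $E\subset\C^N$ such that, for all $g\notin E$, every Landau pole of type $p$ for $g$ is a principal singularity of $\hb(g,\cdot)$.
\item If $A$ has non-negative coefficients and radius of convergence $1$, then every fixed point of $(S_{Q,A})$ is effective. This applies to $(S_Q)$.
\end{enumerate}
\end{theo}

For two couplings, we consider the real fields:
$$Q_{\nu,c}(g)=\left(g_1^2+c\,g_1g_2+(1-\nu)g_2^2,\ \ \nu\,g_1g_2+c\,g_2^2\right).$$
By lemma \ref{normal}, they are the normal forms of the real quadratic fields with one real fixed point and two non-real invariant lines.

\begin{theo}\label{main3}
Let $Q=Q_{\nu,c}$, with $-1<\nu<1$ and $c>0$. We put $\kappa=\exp\frac{\pi c}{1-\nu}$. Let $g\in\R^2$, with $g_2\neq0$.
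\begin{enumerate}
\item Assume that $\nu<0$. For the bubble system, $\hb(g,\cdot)$ has infinitely many principal singularities in a bounded set, so $\beta(g,\cdot)$ is not resurgent. The same holds, for almost all $g$, for any homogeneous system with one-loop field $Q$ for which $(1,0)$ is effective.
\item Assume that $\nu\geq0$. Let $(T_-,T_+)$ be the maximal real interval on which $u(g,\cdot)$ is defined; it is bounded. If $\kappa>3$ and
$$\frac{1}{\kappa-2}<\left|\frac{T_-}{T_+}\right|<\kappa-2,$$
then the series $\beta(g,\cdot)$ of the bubble system is not resurgent. For any value of $\kappa$, this series is not resurgent for a non-empty open set of complex couplings.
\end{enumerate}
\end{theo}

\begin{theo}\label{main4}
Let $N=3$, and:
$$Q_i(g)=g_i^2-\frac{15}{128}\left((g_1-g_2)^2+(g_2-g_3)^2+(g_3-g_1)^2\right),\qquad 1\leq i\leq3.$$
Let $A$ be of type $[0,1]$, with non-negative coefficients and radius of convergence $1$. For almost all $g$ in a non-empty open subset of $\R^3$, the function $\hb(g,\cdot)$ of $(S_{Q,A})$ cannot be continued along any segment $[0,\zeta]$ with $|\zeta|\geq2$. In particular, $\beta(g,\cdot)$ is Borel summable in no direction.
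\end{theo}

{\bf Remark.} Landau poles cannot accumulate for the connected Hopf systems of \cite{Foissy1}. In the multicyclic case, $Q$ is affine and $u$ is entire. In the fundamental case, proposition 16 of \cite{Foissy1} gives, for the Taylor coefficients of $u$:
$$(n+1)u_{i,n+1}=\Big(\sum_jA_j(0)\lambda_n^{(i,j)}\Big)u_{i,n}.$$
For large $n$, the structure coefficient $\lambda_n^{(i,j)}$ is affine in $n$, with a slope independent of $i$. So $u$ has at most one singular point in $\C$.

\section{Continuation of the Borel transform}

In this section, we prove theorem \ref{main1}. The fibres of $\Omega$ are star-shaped. So it is enough to fix $(g_0,\zeta_0)\in\Omega$ and to continue $\hb$ to a neighbourhood of $\{g_0\}\times[0,\zeta_0]$.

\subsection{A Banach algebra of series}

We choose a ball $B$ centred at $g_0$ and a bounded convex open set $W\supset I\zeta_0$, such that $u$ is holomorphic near $\overline{B}\times\overline{W}$, with values in $U$. We then choose a compact convex neighbourhood $K$ of $I$ with $K\zeta_0\subset W$, and put:
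$$\mathcal{D}=\{(t,\zeta)\in\C^2\mid K\zeta\subset W,\ t+K\zeta\subset W\}.$$
This set is open, convex and bounded. It contains $\{0\}\times[0,\zeta_0]$ and $W\times\{0\}$. As $K$ and $W$ are convex and contain $0$, any $(t,\zeta)\in\mathcal{D}$ satisfies:
\begin{equation}\label{stable}
(st,\zeta)\in\mathcal{D},\qquad(t+\tau s\zeta,s'\zeta)\in\mathcal{D},\qquad\mbox{for }\tau\in K,\ s,s'\geq0,\ s+s'\leq1.
\end{equation}

Let $\A$ be the space of series $a=\sum_{n\geq0}a_n(g,t)x^n$ such that $a_0$ is bounded and holomorphic on $B\times W$, and $\widehat{a}$ extends to a bounded holomorphic function on $B\times\mathcal{D}$. Let $\A_+$ be the subspace defined by $a_0=0$. We omit $g$ from the notation; all suprema include $g\in B$. For a parameter $\lambda\geq1$, we put:
$$M_a(r)=\sup\{|\widehat{a}(t,\zeta)|\,:\,(t,\zeta)\in\mathcal{D},\ |\zeta|\leq r\},\qquad\|a\|=\sup|a_0|+\int_0^\infty M_a(r)e^{-\lambda r}dr.$$
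Since $\mathcal{D}$ is bounded, this norm is equivalent to the supremum norm, so it is complete. The functions $M_a$ are non-decreasing, which gives:
$$M_{ab}\leq\sup|a_0|\,M_b+\sup|b_0|\,M_a+M_a*M_b.$$
Hence $\A$ is a Banach algebra, $\A_+$ is a closed ideal, and $\|x\|=1/\lambda$.

\begin{lemma}\label{resolvent}
Let $\tau\in K^k$ and $a^{(1)},\ldots,a^{(k)}\in\A$. The series
$$R_\tau(a^{(1)},\ldots,a^{(k)})=\frac{x}{1-x(\tau_1\partial_{t_1}+\cdots+\tau_k\partial_{t_k})}\,a^{(1)}(t_1)\cdots a^{(k)}(t_k)\Big|_{t_1=\cdots=t_k=t}$$
belongs to $\A_+$, and its norm is at most $\lambda^{-1}\|a^{(1)}\|\cdots\|a^{(k)}\|$.
\end{lemma}

\begin{proof}
Put $b(t_1,\ldots,t_k)=\prod_ja^{(j)}(t_j)$. The Borel transform of $x^{n+1}$ is $\sigma^n/n!$. By Taylor's formula, the Borel transform of $R_\tau$ is therefore:
$$b_0(t+\tau_1\zeta,\ldots,t+\tau_k\zeta)+\int_0^\zeta\widehat{b}(t+\tau_1\sigma,\ldots,t+\tau_k\sigma;\zeta-\sigma)\,d\sigma.$$
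Expand $\widehat{b}$ in convolutions. The factor $j$ is evaluated at points $(t+\tau_js\zeta,s'\zeta)$ with $s+s'\leq1$. By (\ref{stable}), the expression is holomorphic on $\mathcal{D}$.

Let $\pi$ be the convolution of the $k$ positive measures $\sup|a_0^{(j)}|\,\delta_0+M_{a^{(j)}}(r)dr$. The expression is bounded by $\pi([0,|\zeta|])$. The Laplace transform of $r\mapsto\pi([0,r])$ at $\lambda$ is $\lambda^{-1}\prod_j\|a^{(j)}\|$.
\end{proof}

\subsection{Proof of theorem \ref{main1}}

{\it First step.} By the bound on the degrees in $L$, the substitution $L=t/x$ turns $G$ into a formal power series $X(t,x)$. We have $X(0,x)=g$ and $\beta=xX'(0,x)$, where the prime denotes $\partial_t$. Let $\mu_i$ be the measure given by lemma \ref{fant} for $A_i$ and $K$. As $\partial_L=x\partial_t$, the derivative of $(S)$ is:
\begin{equation}\label{eqX}
X'=Q(X)+\mathcal{R}(X,X'),
\end{equation}
where:
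\begin{eqnarray*}
\mathcal{R}(X,X')&=&\sum_{w_i\geq2}x^{w_i-1}A_i(0)f_{i,1}(X)\cdots f_{i,k_i}(X)\,e_i\\
&&+\sum_{i\in\mathcal{P}}\sum_{j=1}^{k_i}x^{w_i-1}e_i\int\tau_j\,R_\tau\big(f_{i,1}(X),\ldots,Df_{i,j}(X)X',\ldots,f_{i,k_i}(X)\big)\,d\mu_i(\tau).
\end{eqnarray*}
Equation (\ref{eqX}) has only one formal solution with $X(0,x)=g$. Indeed, the coefficient of $x^0$ is $u$, and each further coefficient solves a linear differential equation determined by the preceding ones, with initial value $0$.\\

{\it Second step.} Let $\Phi$ be the solution of $\Phi'=DQ(u)\Phi$, $\Phi(0)=Id$. For $h\in\A_+^N$, put:
$$Y_h=\Phi(t)\int_0^t\Phi(s)^{-1}h(s)\,ds,\qquad\mbox{so that}\qquad Y_h'=DQ(u)Y_h+h.$$
By (\ref{stable}), $Y_h$ and $Y_h'$ belong to $\A_+^N$, with norms at most $C\|h\|$. Here and below, $C$ denotes constants independent of $\lambda$. The series $X=u+Y_h$ solves (\ref{eqX}) if and only if:
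\begin{equation}\label{fixed}
h=\big[Q(u+Y_h)-Q(u)-DQ(u)Y_h\big]+\mathcal{R}(u+Y_h,u'+Y_h').
\end{equation}

The values of $u$ lie in a compact subset of $U$. At these values, the Taylor series of $Q$, $f_{i,j}$ and $Df_{i,j}$ have a common convergent majorant. So both terms of (\ref{fixed}) are defined in $\A_+^N$ for $\|h\|\leq\varepsilon$, where $\varepsilon$ is small and independent of $\lambda$. The bracket vanishes at $h=0$ and has Lipschitz constant at most $C\varepsilon$. By lemma \ref{resolvent}, the norm and the Lipschitz constant of the second term are at most $C/\lambda$. We take first $\varepsilon$ small, then $\lambda$ large. The right side of (\ref{fixed}) is then a contraction of the ball $\|h\|\leq\varepsilon$. By the uniqueness of the first step, $X$ and $X'$ belong to $\A^N$.\\

{\it Last step.} We obtain:
$$\hb(g,\zeta)=Q(g)+\int_0^\zeta\widehat{X'}(0,\sigma)\,d\sigma,$$
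which is holomorphic near $\{g_0\}\times[0,\zeta_0]$. Moreover, $G(L)=g+\sum_{k\geq1}L^kx^kX^{(k)}(0,x)/k!$. By the Cauchy estimates on a disc $|t|\leq\delta$, the Borel transform of the term of index $k$ is bounded near $\{g_0\}\times[0,\zeta_0]$ by a constant times $|L/\delta|^k|\zeta|^{k-1}/(k-1)!$. So the sum converges for all $L$. \hfill$\Box$

\section{Landau poles are renormalons}

In this section, we prove theorem \ref{main2}.

\subsection{The stable manifold of a fixed point}

Let $p$ be an attractive fixed point. Let $\M$ be the set of vectors $v$ for which $1$ is a Landau pole of type $p$. By (\ref{homog}), $T$ is a Landau pole of type $p$ for $g$ if and only if $Tg\in\M$.

\begin{lemma}\label{manifold}
\begin{enumerate}
\item $\M$ is a connected, immersed complex hypersurface of $\C^N$, containing $p$. The map $(\lambda,v)\mapsto\lambda v$ is a local biholomorphism from $\C^*\times\M$ to $\C^N$.
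\item Each point of $\M$ has a connected neighbourhood $B$ in $\M$ such that, for some $\delta>0$:
$$B\times\{z\in\C\mid|z-1|<\delta,\ z\notin[1,+\infty)\}\subset\Omega.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. The flow of the vector field $Z(v)=Q(v)-v$ is:
$$\varphi_s(v)=e^{-s}u(v,1-e^{-s}).$$
So $v\in\M$ if and only if $\varphi_s(v)$ is defined for all real $s\geq-\ln(1-\tau_0)$ and tends to $p$. The point $p$ is a zero of $Z$. The differential $DZ(p)$ has the eigenvalue $1$ on $\C p$, and its other eigenvalues have negative real part. By the stable manifold theorem, the points attracted by $p$ form an immersed complex hypersurface, transverse to $\C p$ at $p$. The set $\M$ is open in this hypersurface, contains $p$, and is stable under $\varphi_s$ for $s\geq0$. So it is connected.

Differentiating (\ref{homog}) with respect to $\lambda$ gives:
$$D\varphi_s(v)\,v=e^s\varphi_s(v)+(e^s-1)Z(\varphi_s(v)).$$
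The field $Z$ is tangent to $\M$. For $v\in\M$ and $s$ large, the radial vector $\varphi_s(v)$ is transverse to $\M$. So the radial vector $v$ is transverse to $\M$ at $v$, which proves the last assertion.\\

2. Take $B$ small and $s_0$ large. For $v\in B$ and $s\geq s_0$, the point $\varphi_s(v)$ is so close to $p$ that its flow is defined for all complex times of modulus $\leq\pi$. So $\varphi_s(v)$ is holomorphic for $\re s>s_0$, $|\im s|<\pi$. This means that $u(v,z)$ is holomorphic for $|z-1|<e^{-s_0}$, $z\notin[1,+\infty)$.

After shrinking $B$, it is also holomorphic on a fixed neighbourhood of $[\tau_0,1-\frac12e^{-s_0}]$. Hence it is holomorphic on the $\delta$-neighbourhood of $I$ with $[1,+\infty)$ removed, for some $\delta\in(0,1)$. This set contains $Iz$ if $|z-1|<\delta$ and $z\notin[1,+\infty)$.
\end{proof}

\subsection{Proof of theorem \ref{main2}}

1. Let $\M'$ be the set of $v\in\M$ such that $\hb(v,\cdot)$ can be continued along $[0,1]$. Take $B$ and $\delta$ as in lemma \ref{manifold}. By theorem \ref{main1}, lemma \ref{hartogs} applies to $\hb$, to $\omega=1$ and to the disc of diameter $[1-\frac{\delta}{2},1]$. So either $B\subset\M'$, or $B\cap\M'$ is locally pluripolar.

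Two such neighbourhoods which meet are in the same case. As $\M$ is connected and $p\notin\M'$, they are all in the second case. By lemma \ref{manifold}-1, the cone $E=\C^*\M'$ is a countable union of locally pluripolar sets, so it is pluripolar. If $g\notin E$ and $Tg\in\M$, then $1$ is a principal singularity of $\hb(Tg,\cdot)$. By (\ref{homog}), $T$ is a principal singularity of $\hb(g,\cdot)$.\\

2. Write $A=\sum a_n\rho^n$. For $g=p$, the solution is $G=y\,p$, where $y=1+x\Lambda_A(y^2)$. The coefficients of $y$ are non-negative, and that of $x^nL^n$ is $1$. So the coefficient of $x^nL^n$ in $y^2$ is $n+1$, and the coefficient of $x^{n+1}$ in $\partial_Ly|_{L=0}$ is at least $(n+1)!\,a_n$. Hence:
$$\hb(p,\zeta)=\Big(\sum_{n\geq0}b_n\zeta^n\Big)p,\qquad b_n\geq(n+1)a_n\geq0.$$
The radius of convergence of this series is at most $1$. By theorem \ref{main1}, it is at least $1$. By Pringsheim's theorem, $1$ is a singularity. \hfill$\Box$

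\section{Transport of singularities along the flow}

In this section, $(S)$ is a bubble system.

\begin{lemma}\label{prelie}
The beta function of $(S_Q)$ satisfies $\beta=xQ+D\beta\cdot\beta$. So, on $\Omega$:
\begin{equation}\label{conv}
\hb(g,\zeta)=Q(g)+\int_0^\zeta D\hb(g,\sigma)\,\hb(g,\zeta-\sigma)\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The equation $b=xQ+Db\cdot b$ has a unique formal solution without constant term. Let $G$ be its flow: $\partial_LG=b(G,x)$, $G(0)=g$. Then $(1-\partial_L)\partial_LG=xQ(G)$. So $G$ is the solution of $(S_Q)$, and $\beta=b$.
\end{proof}

{\bf Notations.} Let $C\subset\C$ be open and convex, and let $u:C\to\C^N$ be a holomorphic solution of $u'=Q(u)$. By theorem \ref{main1}, the function
$$\psi(t,\eta)=\hb(u(t),\eta-t)$$
is holomorphic on $C\times C$. For $d>0$, we denote by $C^d$ the convex open set of points $t$ such that the closed disc of centre $t$ and radius $d$ is contained in $C$.

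\begin{prop}\label{transport}
Assume that $N=2$, and that $u$ and $Q(u)$ are linearly independent on $C$. Let $\Gamma$ be a path of diameter $<d$, starting at a point $\eta_0\in C$. If $\psi(t,\cdot)$ can be continued along $\Gamma$ for one $t\in C^d$, then it can be continued along $\Gamma$ for all $t\in C^d$.
\end{prop}

The path $\Gamma$ may leave $C$, and its length is arbitrary.\\

\begin{proof}
{\it First step.} We write $\hb(u(t),\sigma)=a(t,\sigma)Q(u(t))+b(t,\sigma)u(t)$, and put $J(t,\sigma)=D\hb(u(t),\sigma)$. The functions $a$, $b$ and $J$ are holomorphic for $t\in C$, $t+\sigma\in C$. Moreover, $a(t,0)=1$ and $b(t,0)=0$. By the chain rule and (\ref{homog}):
$$J(t,\xi-t)\,Q(u(t))=(\partial_t+\partial_\xi)\psi(t,\xi),\qquad J(t,\xi-t)\,u(t)=\big(2+(\xi-t)\partial_\xi\big)\psi(t,\xi).$$

Let $t\in C^d$, and let $\eta$ be close to $\eta_0$. In (\ref{conv}), take $g=u(t)$ and $\zeta=\eta-t$. We integrate along the broken line with vertices $0$, $\eta-\eta_0$, $\eta_0-t$, $\eta-t$. We put $\sigma=\eta-\xi$ on the first segment, and $\sigma=\xi-t$ on the third. This gives:
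$$\psi(t,\eta)=\int_{\eta_0}^\eta\Big(a\,\partial_t\psi+\big(a+(\xi-t)b\big)\partial_\xi\psi+(2b+J)\psi\Big)d\xi+h_0(t,\eta).$$
Under the integral, $a$, $b$ and $J$ are evaluated at $(t,\eta-\xi)$, and $\psi$ at $(t,\xi)$. The last term is:
$$h_0(t,\eta)=Q(u(t))+\int_{\eta-\eta_0}^{\eta_0-t}J(t,\sigma)\,\hb(u(t),\eta-t-\sigma)\,d\sigma.$$
If $|\eta-\eta_0|<d$, both ends of this segment lie in the convex set $C-t$, and they are exchanged by $\sigma\mapsto\eta-t-\sigma$. So $h_0$ is holomorphic for $t\in C^d$, $|\eta-\eta_0|<d$.

We integrate the term in $\partial_\xi\psi$ by parts. The boundary term at $\xi=\eta$ cancels the left side, and the one at $\xi=\eta_0$ is holomorphic where $h_0$ is. We then differentiate with respect to $\eta$, and obtain:
\begin{equation}\label{linear}
\partial_t\psi(t,\eta)+\int_{\eta_0}^\eta k_1\,\partial_t\psi(t,\xi)\,d\xi=k_2\,\psi(t,\eta)+\int_{\eta_0}^\eta k_3\,\psi(t,\xi)\,d\xi+h.
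\end{equation}
The coefficients $k_1(t,\eta,\xi)$, $k_2(t,\eta)$, $k_3(t,\eta,\xi)$ and $h(t,\eta)$ are holomorphic for $t\in C^d$, $|\eta-\xi|<d$, $|\eta-\eta_0|<d$. We regard them as given, so that (\ref{linear}) is a linear equation.\\

{\it Second step.} Assume that $\psi(t_1,\cdot)$ can be continued along $\Gamma$. This continuation is given by bounded functions on a chain of small discs $\Delta_0,\ldots,\Delta_n$ covering $\Gamma$. We can assume that $\eta_0\in\Delta_0$, that $\overline{\Delta_0}\subset C$, and that the union of the discs has diameter $<d$.

Let $\mathcal{E}$ be the Banach space of families $(f_0,\ldots,f_n)$, where $f_j:\Delta_j\to\C^2$ is bounded and holomorphic, and $f_{j-1}=f_j$ on $\Delta_{j-1}\cap\Delta_j$. Choose $\eta_j\in\Delta_{j-1}\cap\Delta_j$. For $\eta\in\Delta_j$, we integrate from $\eta_0$ to $\eta$ along the broken line $\eta_0,\eta_1,\ldots,\eta_j,\eta$. The terms of (\ref{linear}) then define bounded operators on $\mathcal{E}$, holomorphic in $t\in C^d$.

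Let $\mathcal{V}_t$ be the integral operator with kernel $k_1$, and let $R$ bound the lengths of the broken lines. Then $\|\mathcal{V}_t^q\|\leq(R\sup|k_1|)^q/q!$, so $1+\mathcal{V}_t$ is invertible. Hence (\ref{linear}) is a linear ordinary differential equation in $\mathcal{E}$, with holomorphic coefficients on the convex set $C^d$. It has a solution on $C^d$ whose value at $t_1$ is the continuation of $\psi(t_1,\cdot)$.

The component $f_0$ of this solution and $\psi$ satisfy the same equation on $\Delta_0$, and agree at $t_1$. By uniqueness, they are equal. So this solution continues $\psi(t,\cdot)$ along $\Gamma$, for all $t\in C^d$.
\end{proof}

{\bf Remark.} Under the hypothesis of proposition \ref{transport}, the map $(\lambda,t)\mapsto\lambda u(t)$ is open on $\C^*\times C$. So every non-empty open subset of $C$ contains a point $t$ such that $u(t)$ is outside the cone $E$ of theorem \ref{main2}.

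\section{Systems with two couplings}

\subsection{Normal form and explicit solution}

\begin{lemma}\label{normal}
Let $Q$ be a real homogeneous quadratic field on $\R^2$, with a real fixed point $p$ and two non-real invariant lines. In suitable real linear coordinates, $p=(1,0)$ and $Q=Q_{\nu,c}$, with $\nu\neq1$ and $c\geq0$. The eigenvalues of $DQ(p)$ are $2$ and $\nu$.
\end{lemma}

\begin{proof}
Take coordinates such that $p=(1,0)$. Then $Q_2=g_2(\nu g_1+cg_2)$ for some real $\nu$ and $c$. The other invariant lines are $g_1=yg_2$, where $y$ is a root of:
$$P(y)=Q_1(y,1)-yQ_2(y,1)=(1-\nu)y^2+\cdots.$$
A real change of coordinates which fixes $p$ acts on $y$ by an arbitrary real affine map. So we can send the two roots to $\pm i$. Then $P=(1-\nu)(1+y^2)$, which gives $Q_1$. Finally, $g_2\mapsto-g_2$ changes the sign of $c$.
\end{proof}

In particular, each of the conditions ($-1<\nu<0$, $c>0$) and ($0<\nu<1$, $\kappa>3$) defines a non-empty open set of real quadratic fields.

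From now on, $Q$ is as in theorem \ref{main3}. The fixed point $p=(1,0)$ is attractive. We put:
$$\alpha=\frac{\nu}{1-\nu}>-\frac12,\qquad\gamma=\frac{c}{1-\nu}>0,\qquad m=e^{-\pi(\gamma+i\alpha)},\qquad\mbox{so that }|m|=\frac1\kappa<1.$$
A direct computation shows that $u=(1+\alpha)\,\theta'\,(\tan\theta,1)$ solves $u'=Q(u)$ whenever:
\begin{equation}\label{theta}
\theta''=(\gamma+\alpha\tan\theta)\,\theta'^2.
\end{equation}
This equation is invariant under affine changes of $t$. It is solved by the local inverses of:
$$t=V(\theta)=\int_0^\theta e^{-\gamma s}\cos^\alpha s\,ds,\qquad\theta\in\overline{\mathbb{H}}.$$

We put $\theta_k=(k-\frac12)\pi$ and $V_k=V(\theta_k)$. As $V'(\theta+\pi)=mV'(\theta)$, there is a point $O$ such that $V(\theta+\pi)-O=m(V(\theta)-O)$. So the $V_k$ are distinct, and they are the vertices of a polygonal line converging to $O$. The points $V_0<V_1$ are real. If $\ell=V_1-V_0$, then $|V_{k+1}-V_k|=\kappa^{-k}\ell$.

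Near $\theta_k$, we have $V(\theta)-V_k\sim V'(\theta)(\theta-\theta_k)/(1+\alpha)$. As $\theta'=1/V'(\theta)$, this gives:
\begin{equation}\label{pole}
(V_k-t)\,u\longrightarrow p\quad\mbox{when }\theta\to\theta_k.
\end{equation}

We now denote by $u$ the real solution on $(V_0,V_1)$ given by $\theta\in(\theta_0,\theta_1)$. Every $g\in\R^2$ with $g_2\neq0$ is a real multiple of a value of $u$. By (\ref{homog}), we can assume that $g=u(t_0)$, with $t_0\in(V_0,V_1)$. Then $T_-=V_0-t_0$ and $T_+=V_1-t_0$. This solution does not lie on an invariant line. So $u$ and $Q(u)$ remain linearly independent under any analytic continuation.

\subsection{Accumulation on the principal sheet}

We assume here that $\nu<0$, that is to say $-\frac12<\alpha<0$.

\begin{lemma}\label{sector}
The solution $u$ extends holomorphically to an open convex sector $C\supset(V_0,V_1)$. There are distinct points $W_n\in\partial C$, converging to the apex of $C$, such that $(W_n-t)u(t)\to p$ when $t\to W_n$ in $C$.
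\end{lemma}

\begin{proof}
{\it First step.} We identify the map $V$. Let $\mathcal{T}$ be the closed triangle with vertices $0$, $1$, $m$, with the point $0$ removed. Its angle at $0$ is $\pi|\alpha|<\frac\pi2$. Put $\log m=-\pi(\gamma+i\alpha)$. Let $\mathcal{H}$ be the interior of the union of the sets $\log\mathcal{T}+k\log m$, $k\in\Z$.

The map $w\mapsto\exp(2\pi iw/\log m)$ identifies $\mathcal{H}/(\Z\log m)$ with a Jordan domain punctured at $0$. The Riemann map of this domain lifts to a homeomorphism $w:\overline{\mathbb{H}}\to\overline{\mathcal{H}}$, conformal inside, such that $w(\theta_0)=0$ and:
$$w(\theta)=-(\gamma+i\alpha)\theta+h(e^{2i\theta}),$$
where $h$ is holomorphic on the unit disc.

The function $f=e^w$ sends $[\theta_k,\theta_{k+1}]$ onto the segment $[m^k,m^{k+1}]$. The interior angle at $m^k$ is the sum of the angles of $\mathcal{T}$ at $1$ and at $m$, namely $\pi(1+\alpha)$. By Schwarz reflection, $f''/f'$ is meromorphic on $\C$ and real on $\R$. Its poles are the $\theta_k$; they are simple, with residue $\alpha$. It is $\pi$-periodic, and tends to $-(\gamma+i\alpha)$ when $\im\theta\to+\infty$. By Liouville's theorem:
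$$\frac{f''}{f'}=-\gamma-\alpha\tan\theta=\frac{V''}{V'}.$$
So $V$ is an affine function of $f$.

The quadrilateral $\mathcal{T}\cup m\mathcal{T}$ is convex, as its angles at $0$ and $m$ are $2\pi|\alpha|<\pi$ and $\pi(1+\alpha)<\pi$. So it contains the triangle with vertices $1$, $m$, $m^2$. Hence $V$ has a continuous inverse on the closed triangle $\mathcal{T}_0$ with vertices $V_0$, $V_1$, $V_2$, holomorphic inside. This extends $u$ to $\mathcal{T}_0$ without its vertices, and (\ref{pole}) holds at the three vertices.\\

{\it Second step.} Consider the similarity $\sigma(t)=V_1+m\,\overline{(t-V_0)}$, and let $O'$ be its fixed point. For $n\in\Z$, put $W_n=\sigma^n(V_0)$ and $\mathcal{T}_n=\sigma^n(\mathcal{T}_0)$. Then $W_n=V_n$ for $n=0,1,2$, and the vertices of $\mathcal{T}_n$ are $W_n$, $W_{n+1}$, $W_{n+2}$.

The map $\sigma^2$ is the homothety of centre $O'$ and ratio $\kappa^{-2}$. So the $W_n$ lie alternately on two half-lines issued from $O'$. These are not collinear, since $\mathcal{T}_0$ is not flat. The triangles $\mathcal{T}_n$ therefore tile the convex sector between them. Let $C$ be the interior of this sector.

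We extend $u$ to all the $\mathcal{T}_n$ by the rule:
$$u(\sigma(t))=m^{-1}\,\overline{u(t)}.$$
For $t=V(\theta)\in(V_0,V_1)$, we have $\sigma(t)=V(\theta+\pi)$ and $u(t)$ is real. So the rule agrees with the values of $u$ already defined on $(V_1,V_2)$. Hence $u$ is continuous on $C$ and holomorphic inside each triangle. By Morera's theorem, it is holomorphic on $C$. Finally, $(W_{n+1}-\sigma(t))u(\sigma(t))$ is the conjugate of $(W_n-t)u(t)$. So the limits at the $W_n$ follow from those at the vertices of $\mathcal{T}_0$.
\end{proof}

{\bf Proof of theorem \ref{main3}-1.} The point $t_0+\tau_0(O'-t_0)$ lies in $C$. So, for $n$ large, the segment $t_0+[\tau_0,1)(W_n-t_0)$ is contained in $C$, and $W_n-t_0$ is a Landau pole of type $p$ for $g$. These points are distinct and bounded. By theorem \ref{main2}, they are principal singularities if $g\notin E$, hence for almost all real $g$.

For the bubble system, $\tau_0=0$ and $p$ is effective. Choose $d$ such that $t_0\in C^d$, and then $t_1\in C^d$ such that $u(t_1)\notin E$. Let $\Gamma$ be a segment of length $<d$ from a point of $C$ to $W_n$. By theorem \ref{main2}, $\psi(t_1,\cdot)$ cannot be continued along $\Gamma$. By proposition \ref{transport}, neither can $\psi(t_0,\cdot)$. As $C$ is convex, this means that $W_n-t_0$ is a principal singularity of $\hb(g,\cdot)$. We conclude by lemma \ref{nonres}. \hfill$\Box$\\

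{\bf Example.} The first system of the introduction is $(S_Q)$, with $Q=(g_2^2,g_1^2+g_2^2)$ and $g=(1,1)$. The fixed points are $(y^2,y)$, where $y^3+y=1$. The second eigenvalue of $DQ$ at such a point is $2y-2$. There is one real root, $y=0.682\ldots$, so $-1<\nu<0$. For $Q_{\nu,0}$, the eigenvalues are real at all the fixed points. This is not the case here, so $c>0$. As $(1,1)$ is not on the real invariant line, theorem \ref{main3}-1 applies.

\subsection{Accumulation along a spiral}

We assume here that $\nu\geq0$, that is to say $\alpha\geq0$.

\begin{lemma}\label{halfplane}
Let $\vartheta\in\overline{\mathbb{H}}$, distinct from the $\theta_k$. The germ of solution $u$ at $V(\vartheta)$, defined by inverting $V$ near $\vartheta$, extends holomorphically to the half-plane $H(\vartheta)=V(\vartheta)+V'(\vartheta)\mathbb{H}$.
\end{lemma}

\begin{proof}
Consider a half-line of $H(\vartheta)$ issued from $V(\vartheta)$, with an affine parameter $s\geq0$. Along it, $\theta(s)$ solves (\ref{theta}), with $\im\theta(0)\geq0$ and $\im\theta'(0)>0$. Put $z=-1/\theta'$. Then:
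$$\theta'=-\frac1z,\qquad z'=\gamma+\alpha\tan\theta.$$
Both $-1/z$ and $\tan\theta$ preserve $\mathbb{H}$. So $\im\theta$ increases and $\im z$ does not decrease. Hence $|\theta'|\leq1/\im z(0)$, and $\tan\theta$ is bounded. The solution therefore exists for all $s\geq0$. As this holds on every such half-line, $u$ is holomorphic on $H(\vartheta)$.
\end{proof}

If $\vartheta\in(\theta_{k-1},\theta_k)$, the boundary of $H(\vartheta)$ is the line through $V_{k-1}$ and $V_k$. At $\theta_k$, the map $V$ multiplies the angles by $1+\alpha\geq1$. So $\theta\to\theta_k$ when $t\to V_k$ in $H(\vartheta)$. By (\ref{pole}), $V_k-t$ is then a Landau pole of type $p$ for $u(t)$, for all $t\in H(\vartheta)$.\\

{\bf Proof of theorem \ref{main3}-2.} The polygonal line $V_1V_2V_3\cdots$ has length $\ell/(\kappa-1)$. We fix $d>\ell/(\kappa-1)$.\\

{\it First step.} Let $\vartheta(s)$, $s\geq0$, be the path which starts at $\theta_1-\varepsilon$ and follows $\R$ to the right, avoiding each $\theta_k$ by an upper half-circle of radius $\varepsilon$. We put:
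$$H_s=H(\vartheta(s)),\qquad\eta(s)=V(\vartheta(s))+i\delta\,V'(\vartheta(s))\in H_s.$$
In particular, $H_0=\mathbb{H}$. As $|m|<1$, the path $\eta$ has finite length. We take $\varepsilon$ small, and then $\delta>0$ small. Then $\eta$ stays so close to the polygonal line that their union has diameter $<d$.

Let $u_s$ be the solution on $H_s$ given by lemma \ref{halfplane}, and $\psi_s(t,\eta)=\hb(u_s(t),\eta-t)$. For $s'$ close to $s$, the solutions $u_s$ and $u_{s'}$ agree near $V(\vartheta(s))$. So they agree on the convex set $H_s\cap H_{s'}$.\\

{\it Second step.} Fix $k\geq2$, and let $s_k$ satisfy $\vartheta(s_k)=\theta_k-\varepsilon$. Fix a point $\omega$ of the segment $[\eta(s_k),V_k]$. For $0\leq s\leq s_k$, let $\Gamma_s$ be the path which follows $\eta$ from $\eta(s)$ to $\eta(s_k)$, and then goes straight to $\omega$. Its diameter is $<d$. Consider the assertion:
\begin{center}
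$P(s)$: the function $\psi_s(t,\cdot)$ can be continued along $\Gamma_s$.
\end{center}
By proposition \ref{transport}, it does not depend on the choice of $t\in H_s^d$. If $s'$ is close to $s$, then $H_s^d\cap H_{s'}^d$ is not empty, and the part of $\eta$ between $s$ and $s'$ lies in $H_s\cap H_{s'}$. So $P(s)$ and $P(s')$ are equivalent. By connectedness, $P(0)$ and $P(s_k)$ are equivalent.

If $\omega\neq V_k$, then $\Gamma_{s_k}\subset H_{s_k}$, so $P(s_k)$ is true. If $\omega=V_k$, choose $t\in H_{s_k}^d$ such that $u_{s_k}(t)\notin E$. By theorem \ref{main2}, $P(s_k)$ is false.

Consequently, if $\im t>d$, the point $V_k-t$ is singular for $\hb(u(t),\cdot)$ along a path whose length is bounded independently of $k$. By lemma \ref{nonres}, $\beta(u(t),\cdot)$ is not resurgent. The non-zero multiples of these vectors $u(t)$ form an open set. This proves the assertion on complex couplings.\\

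{\it Last step.} As $\ell=T_+-T_-$, the inequalities of the theorem mean that $T_+$ and $|T_-|$ both exceed $\ell/(\kappa-1)$. So we can choose $d$ smaller than both. Let $C$ be the strip $V_0<\re t<V_1$. The solution $u$ is holomorphic on $\mathbb{H}$ and real on $(V_0,V_1)$, so it is holomorphic on $C$. The point $\eta(0)$ lies in $C$, and $C^d$ contains both $t_0$ and $t_0+2id$.

By proposition \ref{transport}, the conclusion of the second step passes from $t=t_0+2id$ to $t=t_0$. So $\beta(g,\cdot)$ is not resurgent. \hfill$\Box$\\

{\bf Remark.} If $\nu>0$, the total turning of these paths tends to infinity with $k$. So this proof contradicts definition \ref{defres}, but not the weaker notion mentioned after lemma \ref{nonres}. Theorems \ref{main3}-1 and \ref{main4} contradict both.\\

{\bf Example.} Let $\phi$ be a real $n_1\times n_2$ matrix field in four dimensions, with interaction $g_1(\mathrm{tr}\,\phi\phi^T)^2+g_2\,\mathrm{tr}\left((\phi\phi^T)^2\right)$. Up to normalisation, its one-loop field is \cite{Kawamura}:
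$$Q=\Big((n_1n_2+8)g_1^2+2(n_1+n_2+1)g_1g_2+3g_2^2,\ \ 12g_1g_2+(n_1+n_2+4)g_2^2\Big).$$
Take $(n_1,n_2)=(2,4)$. In the coordinates $(16g_1+8g_2,\ 8\sqrt2\,g_2)$, this field is $Q_{\nu,c}$, with $\nu=\frac34$ and $c=\frac{\sqrt2}{4}$. So $\alpha=3$, $\gamma=\sqrt2$ and $\kappa=e^{\pi\sqrt2}>85$. Up to an additive constant:
$$V(\theta)=e^{-\sqrt2\,\theta}\left(\frac{\sin\theta-\sqrt2\cos\theta}{4}+\frac{3\sin3\theta-\sqrt2\cos3\theta}{44}\right).$$
The coupling $(g_1,g_2)=(0,1)$ corresponds to $\tan\theta=1/\sqrt2$. The values of $V$ at $-\frac\pi2$, at this $\theta$ and at $\frac\pi2$ are approximately $-1.676$, $-0.0293$ and $0.0197$. So $33<|T_-/T_+|<34<\kappa-2$. By theorem \ref{main3}-2, the beta function of the bubble system of this model is not resurgent.

\section{A system with three couplings}

We prove theorem \ref{main4}. The field $Q$ is one of Halphen's systems \cite{Guillot}; we recall how it is solved.\\

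{\it First step.} Let $s$ be the Schwarz function of the hyperbolic triangle with three angles $\frac\pi4$. It is meromorphic on the unit disc, and identifies the quotient of the disc by a cocompact Fuchsian group with the Riemann sphere. It is ramified exactly above three points $e_1,e_2,e_3$, with index $4$. We take these points real, and we place the triangle so that $s$ is real, finite and unramified on a real neighbourhood of $0$. We put:
$$u_i=\frac{s''}{2s'}-\frac{s'}{s-e_i},\qquad1\leq i\leq3.$$
These functions are holomorphic outside the ramification points. A computation gives $u_i'-u_i^2=\frac12\{s,t\}$, where $\{s,t\}$ is the Schwarzian derivative.

Both $\frac12\{s,t\}dt^2$ and $\sum_{j<k}(u_j-u_k)^2dt^2$ descend to quadratic differentials on the sphere, whose only poles are double poles at the $e_i$. At a ramification point $T$, they are equivalent to $-\frac{15}{4}\frac{dt^2}{(t-T)^2}$ and $32\frac{dt^2}{(t-T)^2}$ respectively. A quadratic differential on the sphere with at most three poles, all simple, is zero. So the first one is $-\frac{15}{128}$ times the second, and $u'=Q(u)$.

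If $s(T)=e_1$, then $(T-t)u(t)\to p_1=(\frac52,-\frac32,-\frac32)$, which is a fixed point. The matrix $DQ(p_1)$ has trace $-1$, and the eigenvalue $-3$ on $(0,1,-1)$. So its eigenvalues are $2$, $0$ and $-3$, and $p_1$ is attractive. So are the fixed points $p_2$ and $p_3$ obtained by permuting the coordinates. They are effective by theorem \ref{main2}-2. Let $E$ be the union of their three exceptional cones.\\

{\it Second step.} The same formulas give a solution when $s$ is replaced by $s\circ h$, where $h$ is a M\"obius transformation close to the identity. The initial value $g=u(0)$ determines the $2$-jet of $s\circ h$ at $0$: the ratio $(g_1-g_2)/(g_1-g_3)$ gives the value, $g_1-g_2$ then gives the first derivative, and $g_1$ the second one. So the holomorphic map $h\mapsto g$ is injective. Both sides have dimension $3$, so it is open.

We obtain in this way a neighbourhood $\mathcal{U}$ of a real point of $\C^3$. For $g\in\mathcal{U}$, the solution $u(g,\cdot)$ is meromorphic on a disc which contains $0$ and is contained in $|t|<\frac32$. As the group is cocompact, the poles accumulate at every point of the boundary of this disc.\\

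{\it Last step.} Let $g\in\mathcal{U}\setminus E$. The half-lines issued from $0$ which contain a pole have a dense set of directions. On each of them, the first pole is a Landau pole of type $p_1$, $p_2$ or $p_3$. By theorem \ref{main2}, it is a principal singularity, of modulus $<\frac32$. If $\hb(g,\cdot)$ could be continued along a segment $[0,\zeta]$ with $|\zeta|\geq2$, it could be continued along all the neighbouring segments. This is a contradiction. Finally, $E\cap\R^3$ has measure zero. \hfill$\Box$

\end{document}
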